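# Harmonic time averages and invariant tori. The extended standard map has (quasi)periodic sets of positive volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levnajić and Mezić used harmonic time averages to locate periodic sets of measure-preserving maps. For the extended standard map, with parameters $\varepsilon$ and $\delta$, they detected none and took this as confirmation of Mezić's conjecture that the map is ergodic. We prove that the conjecture is false. For every $\delta\ne0$ and all sufficiently small $\varepsilon\neq0$, the map has invariant tori filling a volume of at least $\varepsilon^2$. The result is uniform for bounded $|\delta|\ge|\varepsilon|^N$, so it covers every ray $\delta=\mathrm{const}\cdot\varepsilon\neq0$ near the origin. We also construct periodic sets of positive volume and of every period, on open sets of parameters, and bound the harmonic averages on both kinds of sets.

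**Keywords**: measure-preserving maps, ergodicity, harmonic time averages, periodic sets, invariant tori, KAM theory

**Lead paragraph.** In a three-dimensional incompressible system with two slow variables, resonances can carry a trajectory across the phase space under an arbitrarily weak perturbation. The extended standard map is a model of this effect, and simulations suggested that almost every one of its trajectories goes everywhere. We show that some trajectories remain trapped in thin tubes forever. The tubes are created by a balance of small effects that first-order averaging does not see.

## 1 Introduction

Harmonic time averages [4] measure how strongly a trajectory resonates with a chosen frequency. Levnajić and Mezić [1] turned them into a method for dividing the phase space into resonating periodic sets, non-resonating regular sets and chaotic regions. Their final application is to the extended standard map of Mezić [3], which was conjectured to be ergodic for small positive $\varepsilon$ and $\delta$ (see [2, Section 7]). The conjecture rests on the break-up of invariant surfaces at resonances [3,5]. It was supported numerically in [2], and again in [1], where the absence of periodic sets of any period was inferred from data at $\varepsilon=0.01$, $\delta=0.001$.

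Invariant tori of volume-preserving maps with one action and two angles were obtained by Cheng and Sun [6] and by Xia [7]. Vaidya and Mezić [8] allowed one of the angles to be slow. These theorems start from a nondegenerate family of unperturbed two-tori. The extended standard map has two actions, and no such family is apparent: away from resonances, first-order averaging gives only a drift along straight lines. Tori also arise at saddle-center-Hopf bifurcations, as studied by Broer [9], Dullin and Meiss [10], and Meiss, Miguel, Simó and Vieiro [11]. We know of no earlier proof of regular motion of positive volume for the extended standard map with $\varepsilon\delta\neq0$.

We find two families of tori. The first lies beside the period-two resonance, where a drift of order $\varepsilon^2\delta$ balances a repulsion of order $\varepsilon^4\delta$. The second comes from bifurcations of the type just mentioned, which we locate near every rational $\delta$.

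Section 2 states the results. Sections 3 and 4 give the tools, which are versions of Takens' normal form [12] and of the classical KAM scheme [6,7,13,14,15]. We include their proofs because we need bounds that are polynomial in all small quantities. Sections 5 and 6 prove the theorems.

## 2 Harmonic Averages and the Main Results

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, $a=2\pi\varepsilon$ and $b=2\pi\delta$. With the coordinates of [1] multiplied by $2\pi$, the extended standard map $T$ of $\mathbb T^3$ is

$$x'=x+a\sin z+b\sin y,\qquad y'=y+a\sin z,\qquad z'=z+x'.\tag{1}$$

It preserves volume, which we normalize to one. The harmonic time average of $f$ at frequency $\omega$ is the limit of

$$f^t_\omega(\mathbf x)=\frac1t\sum_{n=0}^{t-1}e^{2\pi in\omega}f(T^n\mathbf x).$$

A *period-$q$ set* is a union of $q$ disjoint sets that $T$ permutes cyclically. A *Diophantine torus* is a real analytic invariant two-torus on which the map is analytically conjugate to a translation by a vector $\nu$, with $|e^{ik\cdot\nu}-1|\ge \mathrm{const}\,|k|^{-14}$ for all $k\in\mathbb Z^2\setminus\{0\}$.

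**Theorem 1.** *Given $N\ge1$ and $\delta_1>0$, there is $\varepsilon_0>0$ such that the following holds whenever*
$$0<|\varepsilon|\le\varepsilon_0,\qquad |\varepsilon|^N\le|\delta|\le\delta_1 .$$

*(a) The map $T$ is not ergodic. It has Diophantine tori whose union has volume at least $\varepsilon^2$, and each of them bounds an invariant solid torus.*

*(b) At every point of these tori, $f^t_\omega=O(1/t)$ for every smooth $f$ and every non-integer rational $\omega$.*

**Theorem 2.** *Given coprime positive integers $p,q$, there is $\varepsilon_0>0$ such that the following holds whenever*
$$0<\varepsilon\le\varepsilon_0,\qquad \varepsilon^{5/4}\le\delta-p/q\le2\varepsilon^{5/4}.$$
*The map $T$ has a period-$q$ set consisting of $q$ disjoint solid tori. For $f=e^{-ix}$, we have $|f^t_{p/q}|\ge\frac12$ on this set for all $t\geq1$.*

In the terminology of [1], Theorem 1 gives non-resonating regular sets and Theorem 2 gives resonating ones. Taking $p=1$ shows that every neighborhood of $(\varepsilon,\delta)=(0,0)$ contains parameters with periodic sets of any prescribed, sufficiently large period.

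## 3 The Normal Form

Let $D\subset\mathbb R^2$ be open and simply connected, and let $(\xi,\theta)\in D\times\mathbb T$. We write $\langle\cdot\rangle$ for the mean over $\theta$, and call the $\xi$-component of a vector field its planar part. Fix $\alpha\in\{0,\pi\}$ and put $R(\xi,\theta)=(\xi,\theta+\alpha)$.

Consider maps preserving $d\xi\,d\theta$ of the form

$$F(\xi,\theta)=\big(\xi+\mu^{m+1}X(\xi,\theta)+O(\mu^{m+2}),\ \theta+\alpha+\mu^m\Omega(\xi)+O(\mu^{m+1})\big),\tag{2}$$

where $m\ge1$ and $\Omega$ has no zeros. They are assumed real analytic in $(\xi,\theta)$, in $\mu$ near $0$, and in a parameter $\beta$ that ranges over a compact interval. All remainders are analytic, and are uniform in $\beta$ and on complex neighborhoods of compact sets.

**Lemma 1.** *A formal volume-preserving change of variables $\mathrm{id}+O(\mu)$ brings $F$ to the form $R\circ\exp Z$. Here $Z=\mu^m\Omega\,\partial_\theta+O(\mu^{m+1})$ is a formal divergence-free field independent of $\theta$, with planar part $\mu^{m+1}\langle X\rangle+O(\mu^{m+2})$. For every $M$, an analytic volume-preserving change achieves this up to $O(\mu^M)$.*

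*Proof.* Write $R^{-1}F=\exp Z$ as a formal series in $\mu$. The field $Z$ is divergence-free, since $\exp(nZ)$ preserves volume for all integers $n$ and its coefficients are polynomials in $n$.

Suppose the coefficients of $Z$ below order $n\ge m+1$ are independent of $\theta$. If $W$ is odd under $R$, conjugation by $\exp(\mu^nW)$ adds $2\mu^nW+O(\mu^{n+1})$ to $Z$. This removes the odd part of the coefficient $Z_n$.

If $W$ is even under $R$, conjugation by $\exp(\mu^{n-m}W)$ adds $\mu^n[W,\Omega\partial_\theta]+O(\mu^{n+1})$. We therefore solve

$$[\Omega\partial_\theta,W]=\Omega\,\partial_\theta W-(W^\xi\cdot\nabla\Omega)\,\partial_\theta=Z_n-\langle Z_n\rangle,\qquad\langle W\rangle=0,$$

first for $W^\xi$ and then for $W^\theta$. Taking divergences gives $\Omega\,\partial_\theta\operatorname{div}W=0$. Since $\operatorname{div}W$ has mean zero, it vanishes. These two conjugations replace $Z_n$ by $\langle Z_n\rangle$. Stopping after finitely many steps proves the last assertion. ∎

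We also need the usual second-order averaging formula. Suppose that $\alpha=0$, that $\Omega$ is constant, and that $\log F=\mu^m\Omega(\partial_\theta+\mu X_1+\mu^2X_2+O(\mu^3))$. Let $W$ be the zero-mean primitive in $\theta$ of $\tilde X_1=X_1-\langle X_1\rangle$. The first conjugation turns $X_2$ into $X_2+[W,X_1]-\frac12[W,\tilde X_1]$. Averaging and integrating by parts in $\theta$ gives

$$Z=\mu^m\Omega\big(\partial_\theta+\mu\langle X_1\rangle+\mu^2\langle X_2+W\cdot\nabla X_1\rangle+O(\mu^3)\big).\tag{3}$$

## 4 The Persistence of Tori

**Lemma 2.** *There is an absolute constant $M_0$ with the following property. Let $J$ be a compact interval and let $\kappa>0$ be sufficiently small, depending on $|J|$. Let*
$$F(\varphi,I)=(\varphi+\nu(I)+f,\ I+g),\qquad\varphi\in\mathbb T^2,$$
*be real analytic for $|\operatorname{Im}\varphi|<\kappa$, $\operatorname{dist}(I,J)<\kappa$, with $|\nu|\le\kappa^{-1}$ and $|f|,|g|\le\kappa^{M_0}$. Assume that*
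$$|k\cdot\nu'|+|k\cdot\nu''|\ge\kappa|k|\quad\text{on }J\text{ for all }k\in\mathbb Z^2,$$
*and that every real graph over $\mathbb T^2$ in this domain meets its image. Then $F$ has Diophantine tori, which are graphs over $\mathbb T^2$, of total volume at least $2\pi^2|J|$.*

*Proof.* Put
$$K_n=4^n\kappa^{-3},\quad d_n=\kappa^{M_0(3/2)^n},\quad s_n=\kappa(\tfrac12+2^{-n-1}),\quad r_0=\kappa,\quad r_{n+1}=K_n^{-17}.$$
Below, $C$ denotes absolute constants. For large $M_0$ we have $K_n^C\le d_n^{-1/4}$ for all $n$.

We construct decreasing compact sets $J_n$, with $J_0=J$, and conjugates $F_n=(\varphi+\nu_n+f_n,\ I+g_n)$ of $F$. They satisfy $|f_n|,|g_n|\le d_n$ on
$$D_n=\{|\operatorname{Im}\varphi|<s_n,\ \operatorname{dist}(I,J_n)<r_n\}.$$
The frequencies are updated by $\nu_{n+1}=\nu_n+\langle f_n\rangle$, where in this proof the mean is over $\varphi$. We extend each increment to $J$ by a cutoff at scale $r_n$. Its $C^3$ norm is at most $Cd_nr_n^{-3}\le d_n^{1/2}$. Hence the extended $\nu_n$ has $C^3$ norm $O(\kappa^{-4})$ and satisfies the nondegeneracy condition with $\kappa/2$ in place of $\kappa$.

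*Removal of resonances.* Let
$$J_{n+1}=\{I\in J_n:\ |e^{ik\cdot\nu_n(I)}-1|\ge K_n^{-14}\ \text{ for }0<|k|\le K_n\}.$$
For each $k$, divide $J$ into $O(\kappa^{-5})$ intervals, on each of which $|k\cdot\nu_n'|$ or $|k\cdot\nu_n''|$ stays above $\kappa/8$. On such an interval, the resonance with one multiple of $2\pi$ removes measure $O(K_n^{-7}\kappa^{-1/2})$. There are $O(K_n/\kappa)$ relevant multiples and $O(K_n^2)$ vectors $k$. Thus $|J_n\setminus J_{n+1}|\le K_n^{-1}$, and $J_\infty=\bigcap J_n$ has measure at least $|J|-2\kappa^3$.

*The iteration step.* The divisors remain larger than $K_n^{-14}/2$ on the complex $20r_{n+1}$-neighborhood of $J_{n+1}$. Let $[\cdot]$ denote the sum of the Fourier modes with $0<|k|\le K_n$, and solve there
$$V(\varphi+\nu_n)-V(\varphi)=[g_n],\qquad U(\varphi+\nu_n)-U(\varphi)=[f_n]+\nu_n'V .$$
We use a strip of width between $s_{n+1}$ and $s_n$. On it, $U$, $V$ and their first derivatives are $O(K_n^Cd_n)$. The discarded Fourier tails are $O(K_n^Cd_n^2)$, because $K_n(s_n-s_{n+1})\gg\log(1/d_n)$.

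Put $\Psi_n=\mathrm{id}+(U,V)$. By Taylor's formula and Cauchy's estimates,
$$F_{n+1}=\Psi_n^{-1}F_n\Psi_n=\big(\varphi+\nu_{n+1}(I),\ I+\langle g_n\rangle(I)\big)+O(K_n^Cd_n^2)$$
for $|\operatorname{Im}\varphi|<s_{n+1}$ and $\operatorname{dist}(I,J_{n+1})<10r_{n+1}$.

The composition $\Phi_{n+1}=\Psi_0\circ\dots\circ\Psi_n$ is injective and $C^1$-close to the identity. It therefore sends each real torus $I=\mathrm{const}$ to a graph, and this graph meets its image. It follows that $\langle g_n\rangle=O(K_n^Cd_n^2)$ for real $I$, while $|\langle g_n\rangle|\le d_n$ for complex $I$.

Apply the two-constants theorem on half-discs of radius $10r_{n+1}$ centered in $J_{n+1}$. Within one tenth of the radius from the center, the diameter has harmonic measure greater than $3/4$. So $\langle g_n\rangle=O(K_n^Cd_n^{7/4})$ on $D_{n+1}$. The new errors are at most $d_n^{3/2}=d_{n+1}$, which closes the induction.

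*The limit.* The maps $\Phi_n$ converge uniformly on $\{|\operatorname{Im}\varphi|<\kappa/2\}\times J_\infty$. The limit satisfies $F\Phi(\varphi,I)=\Phi(\varphi+\nu_\infty(I),I)$. Since $|\nu_\infty-\nu_n|\le2d_n$, the vector $\nu_\infty(I)$ is Diophantine with exponent $14$.

Each $\Phi_n$ has Jacobian at least $3/4$, so $\Phi_n(\mathbb T^2\times J_\infty)$ has volume at least $2\pi^2|J|$. Every neighborhood of the compact set $\Phi(\mathbb T^2\times J_\infty)$ contains these sets for large $n$. It therefore obeys the same bound. ∎

We now combine the two lemmas. Let $F$ be as in (2). Suppose the planar part of $Z$ is the Hamiltonian field of $\ell_0H$, where $\ell_0(\mu,\beta)$ is a bounded scalar and $H=H_0+O(\mu)$ has coefficients analytic in $(\xi,\beta)$. Suppose also that $H_0$ has a family of regular closed level curves, labeled by the action $I\in J$, which is the enclosed area divided by $2\pi$.

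On the level curve of $H$ with action $I$, let $\nu_1(I)$ be $\alpha$ plus the time average of $Z^\theta$. Let $\nu_2(I)$ be the frequency of the planar flow.

**Proposition 3.** *Suppose that*
$$\nu_j(I)=\mathrm{const}+\ell_j\big(A_j(I)+O(\mu)\big),\quad j=1,2,\qquad A_1'A_2''-A_1''A_2'\neq0\ \text{ on }J,\tag{4}$$
*where the constants and the scalars $\ell_j$ may depend on $(\mu,\beta)$. Given $L$, there is $\mu_0>0$ such that the following holds whenever $0<\mu<\mu_0$ and $|\ell_0|,|\ell_1|,|\ell_2|\ge\mu^L$.*

*The map $F$ has Diophantine tori of total volume at least $2\pi^2|J|$. They lie within $O(\mu)$ of the products of the given curves with $\mathbb T$, and each bounds an invariant solid torus.*

*Proof.* Truncate the normal form at a large order $M$. Let $(I,\varphi_2)$ be action-angle variables for the truncated $H$. They are analytic on a complex domain independent of $\mu$. Put $\varphi_1=\theta-\chi(I,\varphi_2)$, where $\nu_2\,\partial_{\varphi_2}\chi$ equals $Z^\theta$ minus its time average. Then $\chi=O(\mu^{-L})$, and these changes preserve volume.

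With $\kappa=\mu^{L+1}$, the map takes the form $(\varphi+\nu(I),I)+O(\mu^{M-L})$ on the domain of Lemma 2. By (4),
$$|k\cdot\nu'|+|k\cdot\nu''|\ge\mathrm{const}\,(|k_1\ell_1|+|k_2\ell_2|)\ge\kappa|k|.$$
Choose $M>(L+1)M_0+L$.

A graph over $\varphi$ bounds a solid torus in $D\times\mathbb T$. The image of this solid torus overlaps it and has the same volume, so the two boundaries meet. Thus Lemma 2 applies. If a graph is invariant, so is the solid torus it bounds. ∎

## 5 Quasi-periodic Sets

In this Section we prove Theorem 1. The shifts $z\mapsto z+\pi$ and $y\mapsto y+\pi$ reverse the signs of $a$ and $b$, respectively. We may therefore assume $a>0$ and $-2\pi\delta_1\le b\le0$. Put
$$c=1-b/2\ \ge1 .$$

### The slow motion

For $s>0$, introduce the volume-preserving coordinates $(s,w,\theta)$ by

$$x=\pi+s-\frac{ca}2\sin\theta,\qquad y=w-\frac a2\sin\theta+\frac{as}4\cos\theta+\frac{ca^2}{16s}\cos2\theta,\qquad z=\theta.\tag{5}$$

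Rescale by $a=\mu^2$, $s=\mu\sigma$, $w=\mu^3\eta$. Write $S=\sin\theta$, $C=\cos\theta$ and
$$g=\frac{\sigma C}4+\frac{c\cos2\theta}{16\sigma},\qquad \hat g(\sigma,\theta)=g(\sigma,\theta+\pi)=g-\frac{\sigma C}2 .$$
Then $y=-\mu^2S/2+\mu^3(\eta+g)$, and (1) becomes $\theta'=\theta+\pi+\psi$ together with

$$\begin{aligned}
\psi&=\mu\sigma+\tfrac12c\mu^2S+b\mu^3(\eta+g)+O(\mu^6),\\
\mu\sigma'&=\psi-\tfrac12c\mu^2\sin(\theta+\psi),\\
\mu^3(\eta'-\eta)&=\tfrac12\mu^2\big(S-\sin(\theta+\psi)\big)+\mu^3\big(g-\hat g(\sigma',\theta+\psi)\big).
\end{aligned}$$

In the last line the terms of order $\mu^3$ cancel. So do those of order $\mu^4$, because $\sigma\hat g_\theta=\sigma^2S/4-cSC/4$. Hence the map has the form (2) on the half-plane $\sigma>0$, with $m=1$, $\alpha=\pi$, $\Omega=\sigma$ and

$$\begin{aligned}
X^\sigma&=b(\eta+g)-\tfrac12c\sigma C,\\
-X^\eta&=\tfrac12\big(bC(\eta+g)-\tfrac12c\sigma S^2-\tfrac16\sigma^3C\big)+\tfrac12cS\hat g_\theta+\tfrac12\sigma^2\hat g_{\theta\theta}+\hat g_\sigma X^\sigma .
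\end{aligned}$$

The four terms of $-X^\eta$ have means
$$\frac{b\sigma}{16}-\frac{c\sigma}8,\qquad \frac{c\sigma}{16},\qquad 0,\qquad -\frac{b\sigma}{32}+\frac{c\sigma}{16}-\frac{bc^2}{512\sigma^3}.$$
Therefore $\langle X\rangle=b\,(\partial_\eta H_0,-\partial_\sigma H_0)$, where

$$H_0=\frac{\eta^2}2+\frac{\sigma^2}{64}+\frac{c^2}{1024\,\sigma^2}.\tag{6}$$

Every level curve $H_0=E>c/128$ is closed. Along the flow of $H_0$ we have $(\sigma^2)^{\cdot\cdot}=4E-\sigma^2/8$, so with a suitable origin of time

$$\sigma^2=32E+\sqrt{(32E)^2-c^2/16}\;\cos(t/\sqrt8).\tag{7}$$

All these curves have the same frequency $1/\sqrt8$, and $E=c/128+I/\sqrt8$. Condition (4) thus requires the next correction to $H_0$. We determine only the part of it that is needed.

### The next order

**Lemma 4.** *The planar part of $Z$ is the Hamiltonian field of $b\mu^2H$, where $H=H_0+\mu^2H_2+O(\mu^4)$ has coefficients polynomial in $b$. Moreover,*
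$$H_2=\frac{\sigma^4}{384}+c_0\log\sigma+\sum c_{jk}\,\eta^j\sigma^k,$$
*where the sum is finite, $j\geq0$, and in each term either $j$ is odd or $j+k\in\{0,-4,-8,\dots\}$.*

*Proof.* *Form of the series.* In the unscaled variables (5), the expansion of the map consists of monomials
$$a^nw^js^ke^{il\theta},\qquad n,j\ge0,\quad k\in\mathbb Z,\quad n\equiv l\pmod 2,$$
with coefficients polynomial in $b$. They are ordered by the weight $2n+3j+k$, which is the power of $\mu$ after rescaling.

The proof of Lemma 1 uses only sums, products, derivatives, primitives in $\theta$, selection of Fourier modes and division by $s$. These operations preserve the class of series just described. They also respect the symmetry $(s,w,\theta)\mapsto(-s,-w,-\theta)$ of the map.

Consequently the Hamiltonian $\mathcal H$ of the planar part, relative to $ds\,dw$, consists of terms $a^nw^js^k$ with $n$ and $j+k$ even, and possibly terms $a^n\log s$ with $n$ even. In particular, only even weights occur. By (6), the series starts with $b\mu^6H_0$.

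*Divisibility by $b$.* Let $b=0$. Then $T$ preserves the function $x-y$. It also preserves $\oint x\,dz$ for loops near the circle $x=\pi$, $y=0$.

In normal coordinates, an invariant function is annihilated by $Z$. Since $Z=\mu\sigma\partial_\theta+O(\mu^2)$ has coefficients independent of $\theta$, induction on the order shows that such a function is independent of $\theta$. Thus $x-y$ is constant on each circle $\xi=\mathrm{const}$, and the integrals over these circles,
$$\frac1{2\pi}\oint x\,dz=\pi+\mu(\sigma+O(\mu)),\qquad\frac1{2\pi}\oint y\,dz=\mu^3(\eta+O(\mu)),$$
are both invariant. After rescaling they form a formal coordinate system, so the planar part vanishes. Hence $\mathcal H$, taken without constant terms, is divisible by $b$. We write $\mathcal H=b\mu^6H$.

*The terms with $n=0$.* At $a=0$ the map is already independent of $\theta$, and the normalizing change is the identity. Thus $\mathcal H=b(1-\cos w)$ there, which has no term of weight $8$.

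*The terms with $n=2$, $j=0$.* Denote their sum by $a^2b\Lambda(s)$. The normal form sends $(s,0,\theta)$ to
$$\big(s+O(a^2),\ -a^2b\Lambda'(s)+O(a^4),\ \theta+\pi+s+O(a^2)\big).$$
On $w=0$, write the full change of variables as $(x,y,z)=(\pi+s,0,\theta)+a(x_1,y_1,z_1)+O(a^2)$. Put $\Delta u(\theta)=u(\theta+\pi+s)-u(\theta)$. At order $a$, the conjugacy equation with (1) reads
$$\Delta y_1=\sin\theta,\qquad\Delta x_1=\sin\theta+by_1,\qquad\Delta z_1=x_1+\Delta x_1 .$$
Only odd harmonics occur at this order, so the solution is unique. It has
$$y_1=-\tfrac12\sin\theta+\tfrac12\tan\tfrac s2\,\cos\theta,\qquad z_1=-\frac{\sin\theta+by_1}{4\cos^2(s/2)} .$$
At order $a^2$, the mean of the $y$-equation is $-b\Lambda'=\langle z_1\cos\theta\rangle$. Hence
$$\Lambda=\frac1{16}\tan^2\frac s2=\frac{s^2}{64}+\frac{s^4}{384}+\cdots .$$
The first term agrees with (6), and the second gives the stated term of $H_2$.

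Finally, consider any other monomial of weight $8$ with $j$ even. It has even $n\ge2$ and $(n,j)\ne(2,0)$. So $j+k=8-2n-2j$ is a non-positive multiple of $4$. ∎

### Nondegeneracy

A bar denotes the time average over the curve $H_0=E$. By (7) and Laplace's integral for the Legendre polynomials,

$$\overline{\sigma^{2n}}=(c/4)^nP_n(128E/c)\quad(n\in\mathbb Z),\qquad\text{where }P_{-n-1}=P_n.\tag{8}$$

We average the terms of $H_2$ in turn.

- By (8), $\overline{\sigma^4}/384=4E^2+\mathrm{const}$.
- By (7), $\overline{\log\sigma}=O(\log E)$ as $E\to\infty$.
- Terms with odd $j$ average to zero.
- For even $j$, substitute $\eta^2=2E-\sigma^2/32-c^2/(512\sigma^2)$. This produces terms $E^l\sigma^{2n}$ with $l\ge0$ and with $l+n$ even and non-positive. If $n\geq0$, the term is constant. If $n<0$, its average is a multiple of $E^lP_{-n-1}(128E/c)$, which is an odd polynomial in $E$.

It follows that

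$$\overline{H_2}=4E^2+(\text{an odd polynomial in }E)+O(\log E),\qquad E\to\infty.\tag{9}$$

The term $4E^2$ cannot cancel, whatever the value of $b$.

As a function of its own action, $H$ equals $E(I)+\mu^2\overline{H_2}+O(\mu^4)$. The frequencies are therefore

$$\nu_1=\pi+\mu\big(A_1+O(\mu)\big),\qquad \nu_2=\frac{b\mu^2}{\sqrt8}+b\mu^4\big(A_2+O(\mu^2)\big),\tag{10}$$

with $A_1=\overline\sigma$ and $A_2=d\overline{H_2}/dI$.

The functions $1,A_1,A_2$ are linearly independent. Indeed, a linear relation would make a nontrivial combination of $\int A_1\,dI$ and $\overline{H_2}$ affine in $E$. But $\int A_1\,dI$ grows like $E^{3/2}$ by (7), while $|\overline{H_2}|$ grows at least like $E^2$ by (9). By analyticity, the Wronskian in (4) has only isolated zeros in $I>0$.

### Proof of Theorem 1

For each $b_*\in[-2\pi\delta_1,0]$, choose finitely many disjoint compact action intervals of total length $1$ on which the Wronskian does not vanish. The same intervals work for $b$ near $b_*$. Finitely many such neighborhoods cover the range of $b$.

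We apply Proposition 3 with
$$\ell_0=b\mu^2,\qquad\ell_1=\mu,\qquad\ell_2=b\mu^4 .$$
Since $|\delta|\ge\varepsilon^N$, we may take $L=2N+5$. We obtain Diophantine tori of volume at least $2\pi^2$ in the variables $(\sigma,\eta,\theta)$. Their normalized volume in $\mathbb T^3$ is at least
$$2\pi^2\mu^4/(2\pi)^3=\pi\varepsilon^2 .$$
They lie within $O(\mu)$ of a circle, so their union is an invariant set of volume strictly between $0$ and $1$. This proves (a).

For (b), expand $f$ on one torus as $\sum f_ke^{ik\cdot\varphi}$. Summing geometric series gives
$$|f^t_\omega|\le\frac2t\sum_k\frac{|f_k|}{|e^{i(k\cdot\nu+2\pi\omega)}-1|}.$$
For $k=0$ the divisor is nonzero. If $\omega$ has denominator $q$ and $k\neq0$, the divisor is at least $q^{-1}|e^{iqk\cdot\nu}-1|\ge\mathrm{const}\,|k|^{-14}$. The series converges because $f$ is smooth. ∎

## 6 Periodic Sets

In this Section we prove Theorem 2. Put $b_0=2\pi p/q$, $\gamma=b_0/2$ and $x_0=-\pi p(q+1)/q$. For $a=0$ and $b=b_0$, the orbit of $(x_0,\pi/2,z)$ is
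$$x_n=x_0+nb_0,\qquad y_n=\pi/2,\qquad z_n=z+\pi pn(n-q)/q ,$$
and it has period $q$.

The Gauss sum $G=\sum_{n=0}^{q-1}e^{i\pi pn(n-q)/q}$ has a $q$-periodic summand, so
$$|G|^2=\sum_{j\bmod q}e^{i\pi pj(j-q)/q}\sum_{n\bmod q}e^{2\pi ipnj/q}=q .$$
Choose $z_0$ with $e^{iz_0}G=-\sqrt q$. Then $\sum_{n<q}\sin z_n=-\sqrt q\,\sin(z-z_0)$.

### The return map

Let $h=q^{3/4}\sqrt a$, and set
$$z=z_0+\zeta,\qquad x=x_0+hv/q,\qquad y=\pi/2+hw/q,\qquad b=b_0+h^2\lambda/q^2 .$$
Over $q$ iterations, the variables change as follows.

- The increment of $y$ is $-a\sqrt q\sin\zeta+O(h^3)$.
- The increment of $x-y$ is $\sum b\sin y_n=2\pi p+h^2(\lambda-\gamma w^2)/q+O(h^3)$.
- The increment of $z$ is $hv+O(h^2)$, modulo $2\pi$.

Thus $T^q=\mathrm{id}+hV+O(h^2)$, analytically in all variables and in $(h,\lambda)$, where $V$ is the field
$$\dot\zeta=v,\qquad\dot v=-\sin\zeta+\lambda-\gamma w^2,\qquad\dot w=-\sin\zeta .$$

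Define $\mu$ and $\tau$ by $\lambda=\gamma\mu^2$ and $h=\tau\mu^4$. Then $\delta-p/q=\varepsilon\gamma\mu^2/\sqrt q$. Under the hypothesis of Theorem 2, $\mu^2$ is comparable to $\varepsilon^{1/4}$, and $\tau$ stays in a compact subinterval of $(0,\infty)$.

Introduce coordinates by
$$\zeta=\mu r\sin\theta,\qquad v=\mu r\cos\theta,\qquad v-w=\mu u,\qquad\rho=r^2/2 .$$
The volume form is a constant multiple of $du\,d\rho\,d\theta$. On the half-plane $\rho>0$, the map $F=T^q$ has the form (2) with $m=4$, $\alpha=0$ and $\Omega=\tau$. More precisely,
$$\log F=\tau\mu^4\big(\partial_\theta+\mu X_1+\mu^2X_2+O(\mu^3)\big).$$
In the components $(u,r,\theta)$, with $Q=1-(r\cos\theta-u)^2$,
$$X_1=\gamma Q\,\big(1,\ \cos\theta,\ -r^{-1}\sin\theta\big),\qquad X_2^\theta=-\tfrac16r^2\sin^4\theta .$$

### The frequencies

The mean of $X_1^\theta$ is zero. The planar part of $\langle X_1\rangle$ is $\gamma$ times the field

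$$\dot u=1-u^2-\rho,\qquad\dot\rho=2u\rho,\qquad\text{with Hamiltonian }H_0=\rho\,(1-u^2-\rho/2).\tag{11}$$

This is the familiar averaged system of a vortex bubble (compare [11, Section 2.4]). Its level curves $H_0=E\in(0,\frac12)$ are closed and surround $(u,\rho)=(0,1)$.

We next evaluate (3). With $e_0=1-u^2$, the zero-mean primitive $W$ is given by

$$\begin{aligned}
W^u/\gamma&=2ur\sin\theta-\tfrac14r^2\sin2\theta,\\
W^r/\gamma&=(e_0-\tfrac34r^2)\sin\theta+\tfrac12ur\sin2\theta-\tfrac1{12}r^2\sin3\theta,\\
W^\theta/\gamma&=(e_0/r-\tfrac14r)\cos\theta+\tfrac12u\cos2\theta-\tfrac1{12}r\cos3\theta ,
\end{aligned}$$

and $X_1^\theta=\partial_\theta W^\theta$. The contributions of the $u$, $r$ and $\theta$ derivatives to $\gamma^{-2}\langle W\cdot\nabla X_1^\theta\rangle$ are, respectively,
$$2u^2+\frac{r^2}8,\qquad\frac{e_0^2}{2r^2}-\frac{e_0}4-\frac{5r^2}{48},\qquad-\frac{e_0^2}{2r^2}+\frac{e_0}4-\frac{u^2}2-\frac{r^2}{16}.$$
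Their sum is $\frac32u^2-\frac1{12}\rho$. Since $\langle X_2^\theta\rangle=-\rho/8$, we obtain
$$Z^\theta=\tau\mu^4\Big(1+\mu^2\big[\gamma^2(\tfrac32u^2-\tfrac1{12}\rho)-\tfrac18\rho\big]+O(\mu^3)\Big).$$

On a closed orbit of (11), the time average of $\dot u$ vanishes, so $\overline{u^2}=1-\overline\rho$. If $\Pi$ denotes the period of the orbit, then
$$\nu_1=\mathrm{const}-\tau\mu^6\big(\tfrac18+\tfrac{19}{12}\gamma^2\big)\big(\overline\rho+O(\mu)\big),\qquad\nu_2=\tau\gamma\mu^5\big(2\pi/\Pi+O(\mu)\big).$$

We claim that $1$, $\overline\rho$ and $1/\Pi$ are linearly independent. Equivalently, $\Pi$, $\Gamma=\oint\rho\,dt$ and $1$ are linearly independent. The two branches of the level curve are $\rho=e_0\pm\sqrt{e_0^2-2E}$, which gives
$$\Gamma=\int_{e_0>\sqrt{2E}}\frac{2e_0\,du}{\sqrt{e_0^2-2E}} .$$
As $E\to0$, the orbit approaches the saddles $(\pm1,0)$, so $\Pi\to\infty$, while $\Gamma\to4$. As $E\to\frac12$, the orbit shrinks to the center, where $\rho=1$ and the frequency is $\sqrt2$. Hence $\Gamma\to\sqrt2\,\pi\ne4$.

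Thus $\Pi$ is unbounded, while $\Gamma$ is bounded and non-constant. This proves the claim, and (4) holds on some interval $J$.

### Proof of Theorem 2

Proposition 3, with $\ell_0=\tau\gamma\mu^5$ and $L=7$, gives a $T^q$-invariant solid torus $B$ within $O(\mu)$ of $(x_0,\pi/2,z_0)$. For $0\le j<q$, the coordinate $x$ on $T^jB$ is $x_0+jb_0+O(\mu)$. Since $p$ and $q$ are coprime, these $q$ solid tori are disjoint for small $\mu$. Their union is a period-$q$ set.

For an orbit starting in $T^jB$, we have
$$e^{2\pi inp/q}\,e^{-ix_n}=e^{-i(x_0+jb_0)}+O(\mu)$$
uniformly in $n\ge0$. Hence $|f^t_{p/q}|\ge1-O(\mu)\geq\frac12$ for all $t$. ∎

## 7 Discussion and Conclusions

The extended standard map fails to be ergodic at all sufficiently small parameters outside a cusp around the axis $\delta=0$ that is thinner than any power of $\varepsilon$. For each fixed $\delta\neq0$, it fails to be ergodic at all small $\varepsilon$. Both kinds of regular sets that harmonic averages are designed to detect occur with positive volume, and every period is realized.

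There is no conflict with the break-up of invariant surfaces at resonances [3,5]. The tori of Theorem 1 shrink to a circle as $\varepsilon\to0$, and those of Theorem 2 shrink to a periodic orbit. Neither family continues an invariant surface of the unperturbed map.

The proof also suggests why such tori are easy to miss numerically. Those of Theorem 1 lie at distance of order $|\varepsilon|^{1/2}$ from the resonance $x=\pi$, and their thickness in $y$ is of order $|\varepsilon|^{3/2}$. By (10), one turn around the tube takes about $2\pi\sqrt8/|ab|$ iterations. Formula (5) indicates where a mesochronic harmonic plot should be refined in order to see them.

Three questions remain. We have not computed $\varepsilon_0$, so although Theorem 1 covers the ray $\delta=\varepsilon/10$ near the origin, it does not decide the particular pair $(0.01,0.001)$ used in [1]. Our argument does not reach values of $|\delta|$ smaller than every power of $|\varepsilon|$. Finally, it leaves open whether a single ergodic component occupies most of the remaining volume, which is the form of the conjecture that the computations of [1,2] may still support.
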